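# Shuffle Decomposition of Weighted Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Running two processes in parallel shuffles their traces. The *shuffle decomposition problem* asks whether a given finite-state behaviour arises in this way from two nontrivial ones. For regular languages this is a long-standing question. We settle its quantitative form, in which interleavings are counted: it is decidable whether a weighted automaton over the rationals, a number field, or the real or complex algebraic numbers is equivalent to a shuffle of two nontrivial weighted automata. The factors may need more states than their product. We locate them among the regular functions on finite covers of an algebraic group attached to the input, and obtain an effective factorisation theorem for the shuffle algebra of rational series over any finite alphabet. Along the way we determine the units of this algebra, answering a question of Bacher. We also show that decomposition becomes undecidable when the factors must be nonnegative. As a further application, we prove a unique parallel decomposition theorem for continuous-time labelled Markov chains under trace equivalence.

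## 1 Introduction

Compositional reasoning derives the behaviour of a system from that of its parts. When only the behaviour is given, one first has to find the parts. For parallel composition without synchronisation, observed through traces, this is the *shuffle decomposition problem*: can a given behaviour be written as $g ⧢ h$ with $g$ and $h$ nontrivial? Câmpeanu, Salomaa and Vágvölgyi [6] solved the problem for some subclasses of the regular languages and proved it undecidable for context-free languages. The general regular case is listed as open by Eremondi, Ibarra and McQuillan [11].

In weighted and probabilistic semantics, a behaviour assigns a number to each trace, and the shuffle adds up the contributions of all interleavings. Finite-state behaviours are then the *rational series*. Equivalence of weighted automata is decidable, so a decomposition can be found by search whenever one exists. The difficulty is to certify that none exists. The factors need not be smaller than their product, and they need not be expressible through the states of the given automaton (Examples 6.2 and 3.5).

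We solve this problem in characteristic zero by combining two classical theories.

**Representative Functions.** The transition matrices of an automaton can be read as elements of the Lie algebra of an algebraic group. Rational series then become regular functions on such groups, and the shuffle becomes the pointwise product. This viewpoint goes back to Hochschild [17].

**Ritt Factorisation.** Over a one-letter alphabet, the shuffle algebra of rational series is the ring of exponential polynomials. Factorisation need not terminate there, because $e^t-1=(e^{t/2}-1)(e^{t/2}+1)$. Ritt [25] and his successors [12, 15] showed that such binomials are the only obstruction.

Over a larger alphabet, the first theory does not reduce the problem to a single group, since an unknown factor comes with a group of its own. Our main technical step (Proposition 5.3) shows that, up to units, all factors live on one explicit tower of finite covers of the group of the input. A Ritt-type argument (Proposition 4.1) then bounds how far up the tower one has to go.

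This yields an effective factorisation theorem (Theorem 5.4) and our main result, the decidability of shuffle decomposition (Theorem 6.3). Signed weights matter here: asking for nonnegative factors is undecidable (Theorem 6.4). As a second case study, we show that a labelled Markov chain with one recurrent class has a unique parallel decomposition into irreducible signed components (Theorem 7.1).

**Related Work.** Radford [24] proved that polynomials form a free commutative algebra under shuffle, so they factor uniquely. Berstel and Boasson [3] proved uniqueness for shuffles of words. Series over one letter are covered by the factorisation theory of exponential polynomials [8, 12, 25], which extends to several commuting variables. To our knowledge, no factorisation theorem or decomposition algorithm was known for rational series in two or more noncommuting letters. Our results concern field weights and do not settle the problem for unweighted languages.

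Closure of rational series under shuffle is due to Fliess [13]. Bacher [2, Remark 9.6] asked whether, in characteristic zero and over at least two letters, any rational series besides the geometric ones has a rational shuffle inverse. Clemente [7] decides equivalence for systems defined recursively with shuffle and related products, but does not treat their decomposition. Zariski closures of matrix *semigroups* are an established tool for weighted automata [18]; shuffle requires the group generated *infinitesimally* by the same matrices. Unique parallel decomposition modulo bisimilarity goes back to Milner and Moller [21]; see also [20]. Those arguments use induction on a size or norm, which is unavailable for the looping processes considered here.

## 2 Algebraic Preliminaries

Throughout, $\Sigma$ is a finite nonempty alphabet, $K$ is an algebraically closed field of characteristic zero, and $k\subseteq K$ is a subfield. Statements about algorithms refer to $K=\overline{\mathbb Q}$.

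**Weighted Automata.** A *weighted automaton* over $k$ with $n$ states consists of a row vector $\alpha$, matrices $A_a\in k^{n\times n}$ for $a\in\Sigma$, and a column vector $\beta$. It defines the *series*
$$f\colon\Sigma^*\to k,\qquad f(a_1\cdots a_m)=\alpha A_{a_1}\cdots A_{a_m}\beta .$$
Such series are called *rational*. Equality of rational series is decidable. A $k$-valued series that is rational over $K$ is also rational over $k$ [4].

**Shuffle.** The *shuffle* of two series is given by
$$(f ⧢ g)(w)=\sum_{I\subseteq\{1,\dots,|w|\}} f(w|_I)\,g(w|_{I^c}),$$
where $w|_I$ is the subword at the positions in $I$. On automata it corresponds to the Kronecker sums $A_a\otimes 1+1\otimes B_a$. Under sum and shuffle, series form an integral domain; this follows from [24] by comparing lowest homogeneous components. We write $R_k$ for the subring of rational series. *All products and powers of series below are shuffle products.* We keep the symbol $⧢$ only where concatenation could be meant.

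For $\lambda\in K^\Sigma$ put $e_\lambda(a_1\cdots a_m)=\lambda(a_1)\cdots\lambda(a_m)$. These series are linearly independent, and they satisfy $e_\lambda e_\mu=e_{\lambda+\mu}$ and $e_0=1$.

**Definition 2.1.** A nonzero series is *trivial* if it has a one-state automaton, that is, if it equals $c\,e_\lambda$ for some $c$ and $\lambda$. A nonzero $f\in R_k$ is *decomposable over $k$* if $f=gh$ with $g,h\in R_k$ nontrivial.

Trivial series are invertible and thus divide everything, so they have to be excluded.

**Algebraic Groups.** All groups are linear algebraic groups over $K$, and $K[G]$ denotes the ring of regular functions. We use the basic theory [5] freely. In particular, every regular function is a matrix coefficient of a representation, and closed submonoids are subgroups. In characteristic zero, forming Lie algebras commutes with intersections and stabilisers, and surjective homomorphisms are quotient maps. We also need the following results.

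- **(G1)** A nowhere vanishing regular function on a connected group is a scalar multiple of a character [26].
- **(G2)** A connected group is the semidirect product of its unipotent radical and a connected reductive subgroup [22]. Unipotent groups are isomorphic to affine spaces as varieties.
- **(G3)** If $S$ is semisimple and simply connected, then $K[S]$ is a unique factorisation domain (UFD) [23].

## 3 Rational Series as Functions on Groups

We recall the correspondence between rational series and regular functions [17] in the form that we need.

**Definition 3.1.** A *marked group* is a connected group $G$ with elements $\xi_a\in\operatorname{Lie}(G)$, for $a\in\Sigma$, that do not all lie in the Lie algebra of one proper closed subgroup. A *morphism* of marked groups is a homomorphism whose differential preserves the marking.

Morphisms of marked groups are surjective. Any family in the Lie algebra of a group marks its *hull*, the least closed subgroup whose Lie algebra contains the family. Regarding each $\xi_a$ as a left-invariant derivation of $K[G]$, we assign to $\varphi\in K[G]$ the series
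$$\theta_G(\varphi)(a_1\cdots a_m)=(\xi_{a_1}\cdots\xi_{a_m}\varphi)(1).$$
If $\varphi(x)=\alpha\rho(x)\beta$ for a representation $\rho$, this is the series of the automaton $(\alpha,(d\rho(\xi_a))_a,\beta)$.

**Proposition 3.2.** *Let $G$ be a marked group.*

1. *The map $\theta_G\colon K[G]\to R_K$ is an injective algebra homomorphism.*
2. *If $\pi\colon G'\to G$ is a morphism, then $\theta_{G'}(\varphi\circ\pi)=\theta_G(\varphi)$.*
3. *Any finitely many rational series lie in the image of $\theta_{G'}$ for some morphism $G'\to G$.*
4. *If $\psi\ne0$ and $\theta_G(\psi)$ divides $\theta_G(\varphi)$ in $R_K$, then $\psi$ divides $\varphi$ in $K[G]$.*

The proof is in the appendix. From now on we identify $K[G]$ with its image in $R_K$. A character $\chi$ becomes the series $e_\lambda$ with $\lambda(a)=d\chi(\xi_a)$, so the character group of $G$ becomes a finitely generated subgroup of $K^\Sigma$. This already answers Bacher's question.

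**Corollary 3.3.** *The units of $R_k$ are exactly the trivial series.*

*Proof.* A unit and its inverse lie in a common ring $K[G]$. By (G1), the unit has the form $c\,e_\lambda$. Its coefficients at $\varepsilon$ and at the letters show that $c$ and $\lambda$ are defined over $k$. ∎

**Example 3.4.** The matrix units $A_a=E_{12}$ and $A_b=E_{21}$ have hull $\mathrm{SL}_2$. The coordinate functions $x_{11},x_{12},x_{21},x_{22}$ are the characteristic series of $(ab)^*$, $a(ba)^*$, $b(ab)^*$ and $(ba)^*$. The equation $\det=1$ therefore gives the decomposition
$$1+a(ba)^* ⧢ b(ab)^*=(ab)^* ⧢ (ba)^*.$$

**Example 3.5.** The series $(ab)^* ⧢ (ab)^*=x_{11}^2$ has a three-state automaton with hull $\mathrm{PGL}_2$. Its factor $x_{11}$ is not a function on $\mathrm{PGL}_2$. Hence this factor cannot be obtained from the series of the three states by linear combinations and shuffles.

## 4 Ritt's Theorem, Revisited

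Let $O$ be a finitely generated $K$-algebra that is a UFD, and let $M$ be a free abelian group of finite rank $r$. The group algebra $O[M]$, with monomials $t^x$ for $x\in M$, is a Laurent polynomial ring $O[t_1^{\pm1},\dots,t_r^{\pm1}]$ and thus a UFD. Ritt's theory describes how its primes split in the extensions $O[\frac1nM]$.

A *binomial prime* is an element $t^x-c$, where $c\in K^\times$ and $x\in M$ is primitive. It splits at every level:
$$t^x-c=\prod_{z^n=c}(t^{x/n}-z).\tag{4.1}$$
All other primes stop splitting. This is essentially the theorem of Ritt and Gourin [12, 15, 25]. We need a computable bound over the base ring $O$, so the appendix gives a short proof using Kummer theory.

**Proposition 4.1.** *Let $\varphi$ be a prime of $O[M]$ that is not associated with a binomial prime. Embed its zero set in an affine space whose coordinates include $t_1,\dots,t_r$, and let $\delta$ be its degree. If $m$ is a multiple of $((r\delta)^r)!$, then every prime factor of $\varphi$ in $O[\frac1mM]$ remains prime in $O[\frac1{mn}M]$ for all $n\ge1$.*

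For $r=0$ we read $0^0=1$.

## 5 Standard Groups and Shuffle Factorisation

Example 3.5 and equation (4.1) show two ways in which a factor can escape the hull of an automaton. It can live on a cover of the semisimple part, or on a cover of the central torus. We prove that, up to units, nothing else can happen.

### 5.1 Standard Groups

**Definition 5.1.** A marked group is *standard* if it has the form $G=U\rtimes(S\times T)$, with $U$ unipotent, $S$ semisimple and simply connected, and $T$ a torus. We write $H=U\rtimes S$, and we let $M\subseteq K^\Sigma$ be the character group of $T=G/H$.

By (G2) and (G3), the rings $K[H]$ and $K[G]=K[H][M]$ are UFDs.

**Lemma 5.2.** *Every marked group receives a morphism from a standard one. From finitely many weighted automata, one can compute a standard group $G$ and elements of $K[G]$ representing their series.*

The proof (see appendix) computes the hull and passes to a finite cover.

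Given a standard group $G$, let $G^{(n)}$ be the semidirect product of $H$ and $T$ in which $t\in T$ acts as $t^n$ does in $G$. The map $(h,t)\mapsto(h,t^n)$ is an isogeny $G^{(n)}\to G$, and the marking lifts along it. Thus $G^{(n)}$ is standard, and
$$K[G^{(n)}]=K[H][\tfrac1nM].$$
Inside $R_K$, this is the ring generated by $K[G]$ and the series $e_x$ with $x\in\frac1nM$.

### 5.2 Locating the Divisors

**Proposition 5.3.** *Let $G$ be standard, and let $0\ne f\in K[G]$. If $f=gh$ in $R_K$, then there exist $n\ge1$ and $\lambda\in K^\Sigma$ such that $e_{-\lambda}g$ and $e_\lambda h$ lie in $K[G^{(n)}]$.*

The proof (see appendix) places $g$ and $h$ on a larger standard group $G'$. The kernel of $H'\to H$ is connected and has no nontrivial characters. Since it fixes $f$, it must then fix both factors. What remains of $G'$ is a larger torus, and a grading argument removes the extra directions.

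### 5.3 Factorisation

A *binomial* is a series $e_\lambda-c$ with $\lambda\ne0$ and $c\ne0$.

**Theorem 5.4 (Shuffle Factorisation).** *Every nonzero $f\in R_K$ has a factorisation*
$$f=u\;p_1\cdots p_s\;(e_{\lambda_1}-c_1)\cdots(e_{\lambda_l}-c_l)\tag{5.1}$$
*into a trivial series $u$, primes $p_i$ of $R_K$, and binomials. It can be chosen so that every divisor of $f$ is associated, for some $n\ge1$, with the product of a submultiset of*
$$F_n=\{p_1,\dots,p_s\}\;\uplus\;\biguplus_{j=1}^l\{\,e_{\lambda_j/n}-z : z^n=c_j\,\}.$$
*Such a factorisation is computable from an automaton for $f$. In any factorisation of the form (5.1), the multiset of primes and the product of the binomials are determined by $f$ up to units.*

*Proof.* We first note that every irreducible $p\in R_K$ is prime. Suppose that $p\mid gh$, and choose a standard $G$ with $p,g,h\in K[G]$. By Proposition 3.2(4), $p$ is irreducible in $K[G]$ and divides $gh$ there. As $K[G]$ is a UFD, $p$ divides $g$ or $h$.

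Now choose a standard $G$ with $f\in K[G]$, and factor $f$ in $K[G]$. Take $m$ as in Proposition 4.1, simultaneously for all non-binomial prime factors, and replace $G$ by $G^{(m)}$. The prime factorisation of $f$ in $K[G]$ then has the form (5.1), where each $p_i$ stays prime in every $K[G^{(n)}]$. By (4.1), $F_n$ is the multiset of prime factors of $f$ in $K[G^{(n)}]$.

Proposition 5.3, applied to $f$, gives the description of the divisors. Applied to $p_i$, it shows that $p_i$ is irreducible in $R_K$, hence prime.

For uniqueness, observe that every binomial is reducible by (4.1). Apply Proposition 5.3 to the multiplicative group marked by $\lambda$. It shows that each divisor of $e_\lambda-c$ is associated with a product of binomials. Consequently no prime of $R_K$ divides a binomial. The primes in two factorisations (5.1) can therefore be matched and cancelled one by one.

Finally, all steps are effective. The group is computable by Lemma 5.2. Degrees of varieties are computable and primality of ideals is decidable by Gröbner basis methods [14], so prime factorisations in $K[G]$ and $K[G^{(m)}]$ can be found by search. A regular function is turned into an automaton by computing the finite-dimensional span of its iterated derivatives under the $\xi_a$. ∎

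The same tools give a simple test that certifies primality without any factoring.

**Proposition 5.5.** *Consider an automaton with $n\ge2$ states and $\alpha,\beta\ne0$. If its transition matrices generate a Lie algebra containing $\mathfrak{sl}_n$, then its series is prime in $R_K$.*

*Proof.* Multiplication by $e_\lambda$ adds the scalar matrix $\lambda(a)$ to $A_a$, so we may assume that the matrices are traceless. They then generate $\mathfrak{sl}_n$. Their hull $\mathrm{SL}_n$ is standard with $M=0$, so by Proposition 5.3 it suffices to show that $\alpha x\beta$ is prime in $K[\mathrm{SL}_n]$.

Left and right translations take this function to $x_{11}$. The polynomial $\det(x)|_{x_{11}=0}-1$ has degree one in the first row of $x$. In any factorisation, one factor does not involve that row, and it therefore divides $-1$. So the polynomial is irreducible, and $K[\mathrm{SL}_n]/(x_{11})$ is a domain. ∎

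## 6 Case Study I: Weighted Automata over Number Fields

Over $K=\overline{\mathbb Q}$, Theorem 5.4 decides decomposability at once: $f$ is decomposable if and only if $s\ge2$ or $l\ge1$. We now require the factors to have their weights in a subfield $k\subseteq\overline{\mathbb Q}$.

### 6.1 Descent

The group $\Gamma=\operatorname{Gal}(\overline{\mathbb Q}/k)$ acts coefficientwise on $R_K$, with fixed ring $R_k$. Call a nonzero series $g$ *stable* if $\sigma g$ is associated with $g$ for every $\sigma\in\Gamma$. Call a divisor of $f$ *proper* if it is associated with neither $1$ nor $f$.

**Lemma 6.1.** *Each association class of nonzero series in $R_K$ has a computable representative $\nu(g)$ such that $\nu(\sigma g)=\sigma\nu(g)$ for all $\sigma\in\Gamma$. Consequently, a nonzero $f\in R_k$ is decomposable over $k$ if and only if it has a stable proper divisor in $R_K$.*

The representative is obtained by normalising the two lowest homogeneous components (see appendix). The remaining difficulty is that a stable divisor may first appear far up the tower.

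**Example 6.2.** Let $|\Sigma|=1$ and $k=\mathbb Q$. The series $e_1-2$ is indecomposable, because every polynomial $X^n-2$ is irreducible. In contrast,
$$e_1+4=(e_{1/2}+2e_{1/4}+2)\,(e_{1/2}-2e_{1/4}+2).$$
This is its only decomposition over $\mathbb Q$ up to units, since the polynomials $X^n-(\pm1\pm i)$ are Eisenstein over $\mathbb Z[i]$. The product has two states, while each factor needs three.

### 6.2 Decidability

**Theorem 6.3 (Decidability of Shuffle Decomposition).** *Let $k$ be a number field, the field of real algebraic numbers, or $\overline{\mathbb Q}$. Given a weighted automaton over $k$ with nonzero series $f$, it is decidable whether $f$ is decomposable over $k$. If it is, a decomposition can be computed.*

*Proof.* The last claim follows by search. To decide the question, compute (5.1). If $l=0$, then $f$ has finitely many divisors up to units. We test each proper divisor $g$ for stability by checking whether $\nu(g)$ equals its finitely many conjugates. If $s,l\ge1$, then $p_1\cdots p_s$ is a proper divisor, and it is stable by the uniqueness part of Theorem 5.4.

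It remains to treat $s=0$ and $l\ge1$. Then $f$ is a finite linear combination of series $e_\lambda$. The exponents that occur generate a $\Gamma$-stable subgroup $M\subseteq K^\Sigma$. The torus with character group $M$, marked by the evaluations $x\mapsto x(a)$, is standard and has coordinate ring $K[M]$.

Since no prime of $R_K$ divides $f$, the proof of Theorem 5.4 shows that all prime factors of $f$ in $K[M]$ are binomial. We use this factorisation to define the $F_n$. Now $\Gamma$ acts on $K[\frac1nM]$ and permutes the members of $F_n$ up to units. Call $F_n$ *transitive* if its members are pairwise non-associated and form one orbit. By Lemma 6.1 and Proposition 5.3,
$$f\text{ is indecomposable over }k\iff F_n\text{ is transitive for all }n .$$
If $k$ is real closed or algebraically closed, orbits have at most two elements. Then $F_3$ is not transitive, and $f$ is decomposable.

Let $k$ be a number field. Fix a member $e_\lambda-c$ of $F_1$ and a finite extension $k'/k$ containing $c$ and the coordinates of $\lambda$. Call an algebraic number $z\neq0$ *inert* if $X^n-z$ is irreducible over $E=k'(z)$ for every $n$.

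Inertness is decidable. By Capelli's theorem [19, Thm. VI.9.1], it means that $z\notin -4E^4$ and $z\notin E^p$ for every prime $p$. A root of unity fails this test. For any other $z$, an equation $y^p=z$ gives $p\,\mathrm{h}(y)=\mathrm{h}(z)>0$, where $\mathrm h$ is the Weil height. The finitely many elements of $E$ of height at most $\mathrm h(z)$ can be listed, which bounds $p$.

The algorithm runs through $m=1,2,\dots$ and applies two rules.

1. If $F_m$ is not transitive, answer *decomposable*.
2. If $F_m$ is transitive and some root $z$ of $X^m-c$ is inert, answer *indecomposable*.

To justify the second rule, fix $n$. Non-associated primes of $K[\frac1mM]$ remain coprime in the finite extension $K[\frac1{mn}M]$, and each splits into distinct factors by (4.1). So $F_{mn}$ has no repetitions. Every member of $F_{mn}$ is conjugate, up to a unit, to a factor $e_{\lambda/mn}-y$ of $e_{\lambda/m}-z$. These factors are conjugate to each other because $z$ is inert. Hence $F_{mn}$ is transitive. Every divisor of $f$ appears at some level $mn$, so no proper divisor is stable.

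For termination, suppose that all $F_m$ are transitive. Then $\operatorname{Gal}(\overline{\mathbb Q}/k')$ has at most $[k':k]$ orbits on $F_m$. Thus $X^m-c$ has at most $[k':k]$ irreducible factors over $k'$. Choose $m$ for which this number is largest. For each irreducible factor $P$, all the polynomials $P(X^n)$ must then be irreducible. This says that the roots of $P$ are inert, so the second rule applies. ∎

Allowing factors with arbitrary real or complex weights gives the same answer as allowing real or complex algebraic weights. Indeed, the existence of a decomposition with given numbers of states is a first-order statement, so Tarski's transfer principle applies.

### 6.3 Nonnegative Factors

**Theorem 6.4.** *Given a weighted automaton with weights in $\mathbb N$, it is undecidable whether its series is the shuffle of two nontrivial rational series with nonnegative real coefficients.*

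*Proof.* For series $v_1,v_2$ given by $\mathbb N$-weighted automata over an alphabet $\Sigma_0$, it is undecidable whether $v_1\ge v_2$ pointwise [10, §VI.12]. Add two letters $\mathsf x,\mathsf y$, extend $v_1$ and $v_2$ by zero, and put
$$q=v_2(1+\mathsf x^2)+(v_1-v_2)\mathsf x,\qquad q'=v_2(1+\mathsf x),\qquad g=\mathsf y+\mathsf x^3q,\qquad h=\mathsf y+\mathsf x^3q'.$$
Their product is
$$f=gh=\mathsf y^2+\mathsf y\mathsf x^3\big(v_2(2+\mathsf x^2)+v_1\mathsf x\big)+\mathsf x^6v_2\big(v_2+v_1\mathsf x+v_1\mathsf x^2+v_2\mathsf x^3\big).$$
This expression has no subtraction, so we can compute an $\mathbb N$-weighted automaton for $f$. The series $h$ is nonnegative. The part of $g$ supported on words with exactly four letters $\mathsf x$ is $\mathsf x^4(v_1-v_2)$, and the rest of $g$ is nonnegative. Hence $g\ge0$ if and only if $v_1\ge v_2$.

Choose a standard group $G_0$ over the alphabet $\Sigma_0\cup\{\mathsf x\}$ with $\mathsf x^3q,\mathsf x^3q'\in K[G_0]$. Let $G=G_0\times\mathbb G_a$, with $\mathsf y$ marking the additive factor. This group is standard, and $K[G^{(n)}]=K[G_0^{(n)}][\mathsf y]$. Both $g$ and $h$ are monic of degree one in $\mathsf y$, so they are prime in each of these rings. In particular they are nontrivial. By Proposition 5.3, every decomposition of $f$ consists of $c\,e_\lambda g$ and $c^{-1}e_{-\lambda}h$ for some $c$ and $\lambda$.

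Suppose that both are nonnegative. Their coefficients at $\mathsf y$ give $c>0$. Their coefficients at the words $\mathsf ya$ give $\lambda(a)\ge0$ and $-\lambda(a)\ge0$ for every letter $a$. Thus $\lambda=0$ and $g\ge0$. So a nonnegative decomposition exists exactly when $v_1\ge v_2$. ∎

## 7 Case Study II: Labelled Markov Chains

We turn to probabilistic systems in continuous time, whose parallel composition is exactly the shuffle. In this section $K=\mathbb C$.

### 7.1 Timed Traces

Let $L$ be a finite nonempty set of actions, and put $\Sigma=L\cup\{\tau\}$. A *labelled Markov chain*, also called a marked Markovian arrival process [16], consists of:

- an initial distribution $\alpha$ on a finite set of states;
- a nonnegative rate matrix $D_a$ for each $a\in L$;
- a matrix $D_\tau$ with nonnegative off-diagonal entries, such that $D=\sum_{a\in\Sigma}D_a$ has zero row sums.

The chain is *unichain* if the generator $D$ has exactly one recurrent class. The density of the timed trace $t_0a_1t_1\cdots a_mt_m$ is
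$$\alpha\,e^{t_0D_\tau}D_{a_1}e^{t_1D_\tau}\cdots D_{a_m}e^{t_mD_\tau}\,\mathbf 1 .$$
Comparing Taylor coefficients shows that two chains have the same densities, written $P\equiv Q$, exactly when the automata $(\alpha,(D_a)_{a\in\Sigma},\mathbf 1)$ define the same series.

The parallel composition $P\parallel Q$ runs two chains independently. It is given by Kronecker sums, so it shuffles their series. One-state chains are *Poisson processes*.

The series $f$ of a chain is *conservative*: we have $f(\varepsilon)=1$ and $\sum_{a\in\Sigma}f(wa)=0$ for all $w$. A conservative series in $R_{\mathbb R}$ can be viewed as a signed process. Its densities obey the law of total probability but may be negative. Those with nonnegative densities are the marked form of the rational arrival processes of [1].

### 7.2 Unique Decomposition

**Theorem 7.1 (Unique Parallel Decomposition).** *The series of a unichain labelled Markov chain can be written as $e_\lambda\,q_1\cdots q_r$, where $e_\lambda$ is the series of a Poisson process and each $q_i$ is conservative, irreducible in $R_{\mathbb R}$, and zero on all one-letter words. This expression is unique up to the order of the $q_i$. It is computable when the entries of the chain are algebraic.*

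The proof (see appendix) shows that a single recurrent class rules out binomial divisors, and that conservativity passes to normalised factors.

For typical systems, this factorisation recovers the actual components. Call a chain with $n\ge2$ states *generic* if its matrices generate a Lie algebra containing $\mathfrak{sl}_n$. This is a nonempty Zariski-open condition on the rates. For instance, it holds if the differences $d_i-d_j$ ($i\neq j$) of the eigenvalues of $D$ are pairwise distinct and some $D_a$ has no zero entry in an eigenbasis of $D$.

**Corollary 7.2.** *Let $P_1\parallel\cdots\parallel P_r\equiv Q_1\parallel\cdots\parallel Q_{r'}$, with all components generic. Then $r=r'$, and after reordering there are Poisson processes $N_i,N_i'$ with $P_i\parallel N_i\equiv Q_i\parallel N'_i$.*

*Proof.* Let $f_i$ and $g_i$ be the series of $P_i$ and $Q_i$. They are prime by Proposition 5.5. Hence $r=r'$, and after reordering $f_i$ is associated with $g_i$. Put $\lambda(a)=f_i(a)$ and $\mu(a)=g_i(a)$ for $a\in\Sigma$. Comparing coefficients on words of length at most one gives $e_\mu f_i=e_\lambda g_i$. Both $e_\lambda$ and $e_\mu$ are series of Poisson processes. ∎

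## 8 Conclusion and Future Work

We have described all shuffle divisors of a rational series in characteristic zero. Up to units, they are built from finitely many computable primes and the splittings of finitely many binomials. This decides shuffle decomposition over number fields and over the real and complex algebraic numbers. It also gives unique parallel decomposition, with signed components, for unichain Markov models under trace semantics.

Our algorithm relies on unbounded searches, and we give no complexity bound. It would be useful to bound the size of the smallest decomposition in terms of the bit size of the input. In the probabilistic setting, we do not decide whether the signed components can be realised by Markov chains. Two further directions are the Hadamard and infiltration products, whose algebras have zero divisors, and the infinite-state shuffle systems of [7], to which no finite-dimensional group is attached.

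## A Appendix

We give the proofs deferred from the main text.

### A.1 Proof of Proposition 3.2

**(1)** The Leibniz rule shows that $\theta_G$ is multiplicative. Its values are rational because regular functions are matrix coefficients. Its kernel $I$ is prime, since $R_K$ is a domain.

Let $\Delta$ be the comultiplication of $K[G]$. Writing $\varphi$ as a matrix coefficient gives
$$\big((\theta_G\otimes\theta_G)(\Delta\varphi)\big)(u,v)=\theta_G(\varphi)(uv)\qquad(u,v\in\Sigma^*).$$
Hence $\Delta I\subseteq I\otimes K[G]+K[G]\otimes I$. Moreover $\varphi(1)=0$ for all $\varphi\in I$. The zero set $Z$ of $I$ is therefore a closed submonoid, and so a closed subgroup, with ideal $I$. Since $(\xi_a\varphi)(1)=0$ for $\varphi\in I$, every $\xi_a$ lies in $\operatorname{Lie}(Z)$. Thus $Z=G$ and $I=0$.

**(2)** This follows from $\xi'_a(\varphi\circ\pi)=(\xi_a\varphi)\circ\pi$.

**(3)** Let $A_a$ be the transition matrices of the direct sum of automata for the given series. Take for $G'$ the hull of the pairs $(\xi_a,A_a)$ in $G\times\mathrm{GL}_n$. The first projection is a morphism, and the given series are matrix coefficients of the second.

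**(4)** Suppose that $\theta_G(\varphi)=\theta_G(\psi)\,h$. By (3), there are a morphism $\pi\colon G'\to G$ and $\omega\in K[G']$ with $h=\theta_{G'}(\omega)$. By (1) and (2), we have $\varphi\circ\pi=(\psi\circ\pi)\,\omega$. As $K[G']$ is a domain, $\omega$ is invariant under $\ker\pi$. It therefore descends to $G$. ∎

### A.2 Proof of Proposition 4.1

We may assume $r\ge1$. Let $Z$ be the irreducible variety defined by $\varphi$, and let $C=K(Z)^\times/K^\times$. This group is torsion-free because $K$ is algebraically closed.

*The map $M\to C$, $x\mapsto t^x$, is injective.* Otherwise some $t^x$ with $x\ne0$ is constant on $Z$. Since $Z$ is irreducible, we may take $x$ primitive. Then $\varphi$ divides a binomial prime $t^x-c$, contrary to the assumption.

Let $\widehat M\subseteq C$ consist of the elements that have a positive multiple in $M$. We view it inside $M\otimes\mathbb Q=\mathbb Q^r$.

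*The index of $M$ in $\widehat M$ is at most $(r\delta)^r$.* Let $\widetilde Z$ be the normalisation of the projective closure of $Z$. For $y\in C$, let $\|y\|$ be the degree of its polar divisor on $\widetilde Z$ with respect to the hyperplane class. In additive notation,
$$\|y+y'\|\le\|y\|+\|y'\|,\qquad \|jy\|=|j|\,\|y\|,\qquad \|t_i\|\le\delta,$$
and $\|y\|\ge1$ for $y\ne0$. So every nonzero $y=(y_1,\dots,y_r)\in\widehat M$ satisfies $1\le\delta\sum_i|y_i|$.

Cut $[0,1)^r$ into $(r\delta)^r$ half-open cubes of side $1/(r\delta)$. By the last inequality, each cube contains at most one point of $\widehat M$. This proves the bound.

*Counting prime factors.* For any $j\ge1$, the ring
$$O[\tfrac1jM]/(\varphi)=K[Z][s_1,\dots,s_r]/(s_1^j-t_1,\dots,s_r^j-t_r)$$
is free over $K[Z]$. It therefore embeds in its localisation $K(Z)[s_1,\dots,s_r]/(s_i^j-t_i)_i$, which is a finite product of fields. Hence $\varphi$ is squarefree in $O[\frac1jM]$, and its prime factors correspond to these fields.

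By Kummer theory, their number is the order of the kernel of $M/jM\to C/jC$. This kernel is $(M\cap j\widehat M)/jM$, which is isomorphic to the $j$-torsion subgroup of $\widehat M/M$. For $j=m$ and for $j=mn$, that subgroup is all of $\widehat M/M$. The number of prime factors is thus the same at both levels, so none of them splits. ∎

### A.3 Proof of Lemma 5.2

By (G2), a marked group has the form $G=U\rtimes P$ with $P$ connected reductive. Let $S$ be the simply connected cover of $[P,P]$, and let $T$ be the connected centre of $P$. Then $U\rtimes(S\times T)\to G$ is an isogeny. Its differential is an isomorphism, so the $\xi_a$ lift. A closed subgroup whose Lie algebra contains the lifts maps onto $G$ and therefore has full dimension. Hence the lifts form a marking.

For effectivity, we first compute the hull of the direct sum of the given automata. This is a known procedure [9], which we recall. Write $A_a=A_a^{\mathrm s}+A_a^{\mathrm n}$ for the Jordan decomposition. The hull $C_a$ of $A_a$ is the product of two groups: the group $\exp(KA_a^{\mathrm n})$, and the torus defined by the integer linear relations among the eigenvalues of $A_a^{\mathrm s}$.

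The Zariski closures of the sets $(\prod_aC_a)^j$, for $j=1,2,\dots$, are irreducible and can be computed by elimination. They increase in dimension until two consecutive ones agree. At that point they form a closed submonoid, which is the hull $G$.

Next, groups of the form $U\rtimes(S\times T)$ can be enumerated by explicit equations. Take $U$ to be a closed group of unitriangular matrices, $S$ a product of simply connected Chevalley groups, $T$ a diagonal torus, and the action a regular map. Whether a regular map is an action by automorphisms, or an isogeny onto $G$, is decidable by Gröbner bases. A search therefore finds a standard cover, and we pull the matrix coefficients back to it. ∎

### A.4 Proof of Proposition 5.3

We start with an auxiliary result.

**Lemma A.1.** *Let $N$ be a connected closed subgroup of a connected group $G$, and let $\psi,\omega\in K[G]$ be nonzero. If $\psi\omega$ is invariant under right translation by $N$, then there is a character $\kappa$ of $N$ with $\psi(xy)=\psi(x)\kappa(y)$ for all $x\in G$ and $y\in N$.*

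*Proof.* Let $W$ be the dense open set on which $\psi\omega\ne0$. For $x\in W$, the function $y\mapsto\psi(xy)/\psi(x)$ vanishes nowhere on $N$ and takes the value $1$ at the identity. By (G1), it is a character.

These characters lie in a finite-dimensional space, namely the restriction to $N$ of the span of the left translates of $\psi$. Distinct characters are linearly independent, so only finitely many occur. Each occurring $\kappa$ defines a closed set
$$\{x\in G:\psi(xy)=\psi(x)\kappa(y)\text{ for all }y\in N\}.$$
These sets cover $W$. Since $G$ is irreducible, one of them equals $G$. ∎

*Proof of Proposition 5.3.* By Proposition 3.2(3) and Lemma 5.2, there is a morphism $\pi\colon G'\to G$ with $G'$ standard and $g,h\in K[G']$. We use primes for the data attached to $G'$.

The surjection $\pi$ maps the unipotent radical $U'$ onto $U$. The induced map $G'/U'\to G/U$ sends the derived group $S'$ onto $S$. Hence $\pi(H')=H$, and $\pi$ induces a surjection $T'\to T$. In particular $M\subseteq M'$.

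Let $N=H'\cap\ker\pi$. This group is an extension of $\ker(S'\to S)$ by $\ker(U'\to U)$. The latter kernel is unipotent, hence connected. The former is connected because $S$ is simply connected, and it is semisimple because it is a connected normal subgroup of $S'$. Thus $N$ is connected and has no nontrivial character. Since $f=gh$ is $N$-invariant, Lemma A.1 shows that $g$ and $h$ are $N$-invariant.

Consider the homomorphism
$$G'\to G\times_TT',\qquad x\mapsto(\pi(x),\,xH').$$
It has kernel $N$, and it is surjective because $\pi(H')=H$. Therefore $g$ and $h$ lie in
$$K[G\times_TT']=K[G]\otimes_{K[M]}K[M']=K[H][M'].$$
Inside $R_K$, this is the ring generated by $K[G]$ and the series $e_x$ with $x\in M'$.

Put $M''=M'\cap\mathbb QM$. Then $M''\subseteq\frac1nM$ for some $n$, and $M'/M''$ is free abelian. Order $M'/M''$ totally, and use it to grade the domain $K[H][M']$. The product $f=gh$ is homogeneous of degree zero. Comparing highest and lowest components shows that $g$ and $h$ are homogeneous of opposite degrees. If $\lambda\in M'$ represents the degree of $g$, then $e_{-\lambda}g$ and $e_\lambda h$ lie in $K[H][M'']\subseteq K[G^{(n)}]$. ∎

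### A.5 Proof of Lemma 6.1

Order words of equal length lexicographically. Let $g_j$ be the component of $g$ supported on words of length $j$, and let $d$ be least with $g_d\ne0$. Write $\ell_\lambda=\sum_a\lambda(a)\,a$. The components of $c\,e_\lambda g$ in degrees $d$ and $d+1$ are
$$c\,g_d\qquad\text{and}\qquad c\,(g_{d+1}+\ell_\lambda\, g_d).$$
Choose $c$ so that the first nonzero coefficient of $c\,g_d$ is $1$.

The linear map $\lambda\mapsto\ell_\lambda g_d$ is injective, and its image $V$ depends only on the association class of $g$. So there is a unique $\lambda$ for which the component of degree $d+1$ vanishes at the pivot positions of the reduced echelon basis of $V$. Put $\nu(g)=c\,e_\lambda g$. This series is computable and depends only on the class of $g$. Both normalisation conditions are preserved by field automorphisms, so $\nu(\sigma g)=\sigma\nu(g)$.

If $g$ is a stable proper divisor of $f\in R_k$, then $\nu(g)$ and $f/\nu(g)$ are fixed by $\Gamma$. They thus form a decomposition over $k$. Conversely, either factor of a decomposition over $k$ is a stable proper divisor, by Corollary 3.3. ∎

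### A.6 Proof of Theorem 7.1

Let $f$ be the series of the chain, and put $(\partial g)(w)=\sum_{a\in\Sigma}g(wa)$. Then $\partial f=0$.

*Every divisor $g$ of $f$ satisfies $\partial g=\gamma g$ for some scalar $\gamma$.* Choose a marked group $G$ with $g,\,f/g\in K[G]$. On $K[G]$, the operator $\partial$ is the derivation $\xi=\sum_a\xi_a$. Let $N$ be the identity component of the stabiliser of $f$ under right translation. Since $\xi f=0$, we have $\xi\in\operatorname{Lie}(N)$. Differentiating the identity in Lemma A.1 gives $\xi g=d\kappa(\xi)\,g$.

*No binomial divides $f$.* Suppose that $b=e_\lambda-c$ does. We have $\partial b=(\sum_a\lambda(a))\,e_\lambda$. This must be a multiple of $b$, so $\sum_a\lambda(a)=0$.

For $z\in\mathbb C^\Sigma$ and a series $g$ with automaton $(\alpha',(A_a)_a,\beta')$, define
$$\operatorname{ev}_z(g)=\sum_{w}\frac{g(w)\,e_z(w)}{|w|!}=\alpha'\exp\Big(\sum_a z(a)A_a\Big)\beta'.$$
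This is a ring homomorphism $R_{\mathbb C}\to\mathbb C$, because the exponential of a Kronecker sum is the tensor product of the exponentials.

Pick $a$ with $\lambda(a)\ne0$, and pick $\zeta\in\mathbb C$ with $e^{\zeta\lambda(a)}=c$. For $t>0$, let $z$ take the value $t+\zeta$ at $a$ and the value $t$ elsewhere. Then $\operatorname{ev}_z(b)=0$. With $B=\zeta D_a$, it follows that
$$\alpha\,\exp(tD+B)\,\mathbf 1=\operatorname{ev}_z(f)=0\qquad\text{for all }t>0.\tag{A.1}$$

Now use the Dyson expansion
$$\exp(tD+B)=\sum_{j\ge0}\;\int_{\substack{u_0+\dots+u_j=1\\ u_i\ge0}}e^{tu_0D}\,B\,e^{tu_1D}\cdots B\,e^{tu_jD}\,du_1\cdots du_j .$$
The matrices $e^{uD}$ are stochastic. As the chain is unichain, they converge to $\mathbf 1\pi$ for $u\to\infty$, where $\pi$ is the stationary distribution. By dominated convergence, the left side of (A.1) tends to
$$\sum_{j\ge0}\frac{(\pi B\mathbf 1)^j}{j!}=e^{\pi B\mathbf 1}\ne0$$
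as $t\to\infty$. This is a contradiction.

*Existence and uniqueness.* By Theorem 5.4, $f$ is a trivial series times a product of primes of $R_{\mathbb C}$. Since $f(\varepsilon)=1$, each divisor of $f$ has a unique associate $g$ with $g(\varepsilon)=1$ and $g(a)=0$ for all $a\in\Sigma$. Call this associate *normalised*. Products and complex conjugates of normalised series are normalised.

We obtain $f=e_\lambda p_1\cdots p_s$, where the multiset of normalised primes $p_i$ is unique and hence closed under conjugation. Here $\lambda(a)=f(a)=\alpha D_a\mathbf 1$, so $e_\lambda$ is the series of a Poisson process. Evaluating $\partial g=\gamma g$ at $\varepsilon$ gives $\gamma=0$ for every normalised divisor $g$. All normalised divisors are therefore conservative.

The normalised real divisors of $f$ are the products of those submultisets of the $p_i$ that are closed under conjugation. The irreducible ones among them are the real $p_i$ and the products $p_i\overline{p_i}$ for non-real $p_i$. Grouping the primes in this way gives the required expression, and no other grouping is possible. Computability follows from Theorem 5.4. ∎
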